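\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\lP}{\underline{P}}
\newcommand{\uP}{\overline{P}}

\begin{document}

\title[Clouds and 2-monotonicity]{Clouds and 2-monotonicity: a correction, a short proof and an exact criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cloud describes a set of probabilities through bounds on two chains of events, its cuts. Destercke, Dubois and Chojnacki showed that comonotonic clouds are generalized p-boxes, and that other clouds may fail to be $2$-monotone. Their main proposition asserts this failure whenever two cuts overlap. A four-point example shows that it is false as stated. We add two conditions that the original argument uses tacitly, and prove the corrected statement in a few lines by writing down two probabilities. We also determine exactly which finite clouds are $2$-monotone.
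\end{abstract}

\maketitle

\section{Introduction}

Among the simple models of imprecise probability, those with a $2$-monotone lower probability are especially convenient, since their lower expectations are Choquet integrals. Destercke, Dubois and Chojnacki~\cite{DDC2}, following up on~\cite{DDC0}, examined whether Neumaier's clouds~\cite{Neumaier} are of this kind. They reached two conclusions: comonotonic clouds are the generalized p-boxes of~\cite{DDC1}, and general clouds cannot always be represented by $2$-monotone capacities. The second is developed into the following statement.\footnote{This is Proposition~4 of~\cite{DDC2}. All references are to the arXiv version.}
\begin{itemize}
\item[(S)] If a cloud has two overlapping cuts, then its lower probability is not $2$-monotone.
\end{itemize}
The argument given for (S), the only one we know of, turns the cloud into two random sets. It then invokes Chateauneuf's theorem~\cite{Chateauneuf} to write the lower probability as a minimum over joint mass matrices, treats $2\times2$ matrices in a lemma, and embeds that case in the general one.

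Statement (S) cannot be proved as printed, because it is false (Example~\ref{ex:counter}). The present paper proves the two conclusions above in full and replaces (S) by two results. Proposition~\ref{prop:main} is (S) with the two conditions that the original argument needs. Its proof keeps the test events of~\cite{DDC2} and their idea of exchanging mass between two levels, but it moves point masses, and so needs no random sets, no matrices and no outside theorem. Proposition~\ref{prop:exact} is a necessary and sufficient condition, which decides every instance of (S) and shows that its converse is true. Related results on the conjunction of two possibility measures, including a sufficient condition for $2$-monotonicity, are due to Miranda, Troffaes and Destercke~\cite{MTD}.

Section~\ref{sec:clouds} sets up the notation and deals with comonotonic clouds. Section~\ref{sec:nonco} contains the counterexample, the short proof and the exact criterion. Two longer proofs, needed only for the exact criterion, are in the appendix. The space $X$ is finite throughout.

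\section{Clouds}
\label{sec:clouds}

\begin{defn}
A \emph{cloud} $[\delta,\pi]$ consists of two maps $\delta\le\pi$ from $X$ to $[0,1]$ with $\min\delta=0$ and $\max\pi=1$.
\end{defn}

Its \emph{levels} $0=\gamma_0<\dots<\gamma_M=1$ are the values taken by $\delta$ or $\pi$, and its \emph{cuts} are the two decreasing chains of sets
\[
B_k=\{\pi>\gamma_k\},\qquad C_k=\{\delta\ge\gamma_k\}.
\]
Its \emph{credal set} $\cP$ consists of the probabilities $P$ on $X$ such that
\begin{equation}\label{eq:cons}
P(C_k)\le 1-\gamma_k\le P(B_k),\qquad k=0,\dots,M.
\end{equation}
If $\cP\neq\emptyset$, we write $\lP(A)$ and $\uP(A)$ for the minimum and maximum of $P(A)$ over $\cP$, and call the cloud $2$-monotone when $\lP$ is.\footnote{That is, $\lP(A\cap A')+\lP(A\cup A')\ge\lP(A)+\lP(A')$ for all $A,A'\subseteq X$. The belief function of a random set is $2$-monotone, and a $2$-monotone capacity is the lower envelope of the probabilities dominating it~\cite{Shapley}. So a cloud that is not $2$-monotone is represented by neither.}

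\subsection{Probabilities in the credal set}

For $k=1,\dots,M$, put
\[
m_k=\gamma_k-\gamma_{k-1},\qquad E_k=B_{k-1}\setminus C_k=\{\delta<\gamma_k\le\pi\}.
\]

\begin{lem}\label{lem:place}
Let $P$ be obtained by distributing the masses $m_1,\dots,m_M$ over $X$. If each $m_k$ lies in $\{\pi\ge\gamma_k\}$, the right-hand inequalities in~\eqref{eq:cons} hold. If each $m_k$ lies in $\{\delta<\gamma_k\}$, the left-hand ones hold.
\end{lem}

\begin{proof}
In the first case $B_l$ receives $m_{l+1}+\dots+m_M=1-\gamma_l$. In the second case $C_l^c$ receives $m_1+\dots+m_l=\gamma_l$.
\end{proof}

Thus placing each $m_k$ in $E_k$ gives a member of $\cP$. Conversely, every $P\in\cP$ satisfies
\begin{equation}\label{eq:Ek}
P(E_k)\ge P(B_{k-1})-P(C_k)\ge m_k .
\end{equation}
Hence $\cP$ is non-empty exactly when all the $E_k$ are. We assume this from now on.

\subsection{Comonotonic clouds and generalized p-boxes}

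A \emph{generalized p-box} is given by a listing $x_1,\dots,x_n$ of $X$ and two maps $\underline F\le\overline F$ into $[0,1]$ that are non-decreasing along the list and equal $1$ at $x_n$. As in~\cite[Section~2.3]{DDC2}, its credal set is defined by $\underline F(x_r)\le P(A_r)\le\overline F(x_r)$, where $A_r=\{x_1,\dots,x_r\}$. We say that it \emph{encodes} the cloud given by $\pi=\overline F$, $\delta(x_1)=0$ and $\delta(x_{r+1})=\underline F(x_r)$.

The first conclusion of~\cite{DDC2} (their Proposition~3) can then be read off the constraints. It is not used in Section~\ref{sec:nonco}.

\begin{prop}\label{prop:pbox}
A generalized p-box has the same credal set as the cloud it encodes. For a cloud, the following are equivalent:
\begin{enumerate}[(i)]
\item it is encoded by a generalized p-box;
\item it is comonotonic, i.e.\ $\delta(v)<\delta(x)$ implies $\pi(v)\le\pi(x)$;
\item its cuts form a single chain.
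\end{enumerate}
\end{prop}

\begin{proof}
Points $v\in B_i\setminus C_j$ and $x\in C_j\setminus B_i$ violate (ii). Any pair violating (ii) is of this form, with $\gamma_i=\pi(x)$ and $\gamma_j=\delta(x)$. So (ii)$\Leftrightarrow$(iii), and (i)$\Rightarrow$(ii) is clear.

Under (ii), take any listing along which $\delta$ and $\pi$ are both non-decreasing. Then $A_r\subseteq\{\pi\le\pi(x_r)\}$, and each non-empty set $\{\pi\le\gamma_k\}$ is an $A_r$ with $\pi(x_r)\le\gamma_k$. So the right-hand inequalities in~\eqref{eq:cons} amount to $P(A_r)\le\pi(x_r)$ for all $r$. Symmetrically, the left-hand ones amount to $P(\{x_r,\dots,x_n\})\le1-\delta(x_r)$. Hence $\cP$ is defined by
\[
\delta(x_{r+1})\le P(A_r)\le\pi(x_r),\qquad 1\le r<n,
\]
which proves the first assertion. As $\cP\ne\emptyset$, we have $\delta(x_{r+1})\le\pi(x_r)$, so these bounds form a generalized p-box and (i) holds.
\end{proof}

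\section{Non-comonotonic clouds}
\label{sec:nonco}

Cuts $B=B_i$ and $C=C_j$ \emph{overlap} if the four cells $B\cap C$, $B\setminus C$, $C\setminus B$ and $(B\cup C)^c$ are all non-empty. This is the hypothesis of (S). For any $v\in B\setminus C$ and $x\in C\setminus B$ we then have
\begin{equation}\label{eq:vx}
\delta(v)<\gamma_j\le\delta(x)\le\pi(x)\le\gamma_i<\pi(v),
\end{equation}
so the cloud is non-comonotonic and $1\le j\le i<M$.

\subsection{Two examples}

Take $X=\{v,w,x,y\}$, with one upper distribution and two lower ones:
\[
\begin{array}{c@{\qquad}cccc}
 & v & w & x & y\\ \hline
\pi & 1 & 1 & 1/2 & 1/2\\
\delta_1 & 0 & 1/2 & 1/2 & 0\\
\delta_2 & 0 & 3/4 & 1/4 & 0\\ \hline
\end{array}
\]
Both clouds have the overlapping cuts $B=\{v,w\}$ and $C=\{w,x\}$.

\begin{exmp}\label{ex:basic}
The cloud $[\delta_1,\pi]$, a smaller relative of~\cite[Example~4]{DDC2}, requires only $P(\{v,w\})\ge1/2$ and $P(\{v,y\})\ge1/2$. The uniform distributions on $\{w,y\}$ and on $\{v,x\}$ both qualify, so
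\[
\lP(\{v\})+\lP(\{v,w,y\})\le 0+\tfrac12<1\le\lP(\{v,w\})+\lP(\{v,y\}).
\]
This already proves the second conclusion of~\cite{DDC2}: a cloud need not be $2$-monotone.
\end{exmp}

\begin{exmp}\label{ex:counter}
For $[\delta_2,\pi]$, the constraints~\eqref{eq:cons} reduce to
\[
P(\{x,y\})\le\tfrac12,\qquad P(\{w\})\le\tfrac14,\qquad P(\{w,x\})\le\tfrac34 .
\]
The third follows from the first two. So $\cP$ consists exactly of the probabilities obtained by distributing a mass $1/2$ over $\{v,x,y\}$, a mass $1/4$ over $\{v,w\}$ and a mass $1/4$ over $\{v\}$. Hence $\lP$ is the belief function with these focal sets and masses. It is $2$-monotone, and (S) is false.
\end{exmp}

\subsection{The corrected statement}

Consider the inequality
\begin{equation}\label{eq:star}
\uP(C_j\setminus B_i)-\lP(B_i\setminus C_j)>\gamma_i-\gamma_j .
\end{equation}
It rules out $2$-monotonicity: since $B_i\cup C_j^c$ is the complement of $C_j\setminus B_i$, it gives
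\[
\lP(B_i\cap C_j^c)+\lP(B_i\cup C_j^c)<(1-\gamma_i)+\gamma_j\le\lP(B_i)+\lP(C_j^c).
\]

\begin{prop}\label{prop:main}
Let $B=B_i$ and $C=C_j$ be overlapping cuts such that
\begin{enumerate}[(a)]
\item no $E_k$ is contained in $B\setminus C$;
\item $E_k$ meets $C\setminus B$ whenever $j<k\le i$.
\end{enumerate}
Then~\eqref{eq:star} holds, and the cloud is not $2$-monotone.
\end{prop}

\begin{proof}
Place each $m_k$ on a point of $E_k$ outside $B\setminus C$, chosen in $C\setminus B$ when $j<k\le i$. This gives $P\in\cP$ with $P(B\setminus C)=0$.

Pick $v\in B\setminus C$ and $x\in C\setminus B$. Remove $\varepsilon=\min(m_j,m_{i+1})$ from each of the masses $m_j$ and $m_{i+1}$, put $\varepsilon$ on each of $v$ and $x$, and call the result $Q$. By~\eqref{eq:vx},
\[
\pi(x)\ge\gamma_j,\quad\pi(v)\ge\gamma_{i+1}
\qquad\text{and}\qquad
\delta(v)<\gamma_j,\quad\delta(x)<\gamma_{i+1}.
\]
Counting the new mass at $x$ as part of $m_j$ and that at $v$ as part of $m_{i+1}$, Lemma~\ref{lem:place} gives the right-hand inequalities in~\eqref{eq:cons}. Counting them the other way round, it gives the left-hand ones. So $Q\in\cP$. Finally,
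\[
Q(C\setminus B)\ge m_{j+1}+\dots+m_i+\varepsilon>\gamma_i-\gamma_j,
\]
and~\eqref{eq:star} follows.
\end{proof}

Both conditions are used, without being stated, in the appendix of~\cite{DDC2}. There the equality $\lP(B\setminus C)=0$ is deduced from the random set with focal sets $E_k$, whose belief in $B\setminus C$ is zero exactly when (a) holds. The upper bound on $\lP(B\cup C^c)$ then leaves out the masses $m_k$ with $j<k\le i$. This presupposes $E_k\not\subseteq B\cup C^c$ for these $k$, which is (b). Proposition~\ref{prop:main} therefore covers every case in which that argument is sound. In Example~\ref{ex:counter} we have $E_3=\{v\}=B\setminus C$, so (a) fails.

No weaker condition on the cuts alone yields~\eqref{eq:star}. To make this precise, call a \emph{change of levels} the composition of both $\delta$ and $\pi$ with one increasing bijection of $[0,1]$. It leaves all the sets $B_k$, $C_k$ and $E_k$ unchanged.

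\begin{prop}\label{prop:sharp}
Overlapping cuts $B=B_i$ and $C=C_j$ satisfy~\eqref{eq:star} after every change of levels if and only if they satisfy (a) and (b).
\end{prop}

\begin{proof}
Sufficiency is Proposition~\ref{prop:main}. If (a) or (b) fails at $k$, choose levels with $m_k\ge1/2$. In either case $E_k$ misses $C\setminus B$, so $\uP(C\setminus B)\le1/2$ by~\eqref{eq:Ek}. If (a) fails then $\lP(B\setminus C)\ge1/2$, and if (b) fails then $\gamma_i-\gamma_j\ge1/2$. Both quantities are non-negative, so~\eqref{eq:star} fails.
\end{proof}

\subsection{Characterization}

Once the numerical levels are taken into account, inequality~\eqref{eq:star} settles all the remaining cases.

\begin{prop}\label{prop:exact}
A cloud fails to be $2$-monotone if and only if some overlapping cuts $B_i$, $C_j$ satisfy~\eqref{eq:star}.
\end{prop}

In particular, the non-comonotonic clouds without overlapping cuts, which were set aside in~\cite[Section~3.1]{DDC2}, are all $2$-monotone.

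The criterion can be expressed through cuts and levels only. Call $(i,j)$ a \emph{window} if $B_i\subseteq C_j$. It \emph{covers} the points of $C_j\setminus B_i$, and its \emph{width} is $\gamma_i-\gamma_j$. For $P\in\cP$, a window satisfies
\begin{equation}\label{eq:window}
0\le P(C_j\setminus B_i)=P(C_j)-P(B_i)\le\gamma_i-\gamma_j .
\end{equation}
Let $\rho(A)$ be the least total width of a family of windows covering $A$. Such families exist, since $(M,0)$ covers $X$.

\begin{prop}\label{prop:formula}
For every event $A$ we have $\uP(A)=\rho(A)$. Hence~\eqref{eq:star} is equivalent to
\[
\rho(C_j\cap B_i^c)+\rho(C_j\cup B_i^c)>1+\gamma_i-\gamma_j .
\]
\end{prop}

This is a counterpart, for arbitrary clouds, of the known formulas for p-boxes~\cite{DDC1,TD}. Propositions~\ref{prop:exact} and~\ref{prop:formula} are proved in the appendix.

\begin{exmp}\label{ex:levels}
In Example~\ref{ex:counter}, replace $1/4,1/2,3/4$ by arbitrary levels $0<\gamma_1<\gamma_2<\gamma_3<1$. The only overlapping cuts are $B_2=B_3=\{v,w\}$ and $C_1=\{w,x\}$, and
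\[
\uP(\{x\})=\min(\gamma_2,1-\gamma_1),\qquad\lP(\{v\})=\gamma_3-\gamma_2 .
\]
By Proposition~\ref{prop:exact}, the cloud is $2$-monotone exactly when $\gamma_3\ge\gamma_1+\gamma_2$. So the cuts alone do not determine whether a cloud is $2$-monotone.
\end{exmp}

\section{Conclusion}

Overlapping cuts are necessary for a finite cloud to fail $2$-monotonicity, but they are not sufficient. Under conditions (a) and (b), two explicit probabilities exhibit the failure. In general the answer depends on the levels, and it is given by one inequality for each overlapping pair. We have not determined which $2$-monotone clouds are random sets.

\section*{Appendix}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:exact}}]
We have seen that~\eqref{eq:star} rules out $2$-monotonicity. Suppose that no overlapping pair satisfies it. We first show that every edge of the polytope $\cP$ is parallel to some $e_x-e_y$, where $e_x$ is the unit mass at $x$.

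Let an edge have endpoints $P\pm d$. Call a cut \emph{tight} if its constraint in~\eqref{eq:cons} is an equality at the midpoint $P$. The signed measure $d$ gives mass zero to $X$ and to every tight cut. So if $B_i$ and $C_j$ are tight, the values of $d$ on their four cells have a common absolute value $c$. If these cuts do not overlap, one cell is empty and $c=0$. If they overlap, then
\[
P(C_j\setminus B_i)-P(B_i\setminus C_j)=P(C_j)-P(B_i)=\gamma_i-\gamma_j,
\]
and the endpoints $P\pm d$ show that the left side of~\eqref{eq:star} is at least $\gamma_i-\gamma_j+2c$. Again $c=0$.

Since the cuts form two chains, $d$ therefore gives mass zero to every intersection of tight cuts. By inclusion--exclusion, it gives mass zero to every atom of the algebra they generate. As $d\ne0$, some atom contains distinct points $x,y$ at which $d$ is non-zero. Both have positive probability under $P$, because $P\pm d\ge0$, and no tight cut separates them. So $P\pm\eta(e_x-e_y)\in\cP$ for small $\eta>0$. The edge is a face of $\cP$, so it contains these two points and is parallel to $e_x-e_y$.

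The passage from such edges to $2$-monotonicity is classical in the theory of polymatroids (see~\cite{Fujishige} and~\cite[Theorem~1]{CS}); we include the argument. Given events $A,A'$, put $S=A\cap A'$ and $T=A\cup A'$, and let $R$ be a vertex of $\cP$ minimizing $R(S)+R(T)$. Since $S\subseteq T$, moving mass from one point to another cannot decrease one of these two terms while increasing the other. Hence neither decreases along an edge leaving $R$, and so $R$ minimizes each of them over $\cP$. Therefore
\[
\lP(S)+\lP(T)=R(S)+R(T)=R(A)+R(A')\ge\lP(A)+\lP(A').\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:formula}}]
By~\eqref{eq:window}, $\uP(A)\le\rho(A)$. For the converse we use the standard device of slicing a dual solution into level sets.

For a non-negative measure, the constraints~\eqref{eq:cons} with $k=0$ already force total mass $1$, since $C_0=X$. Linear programming duality thus gives numbers $\lambda_k,\mu_k\ge0$ such that $g=\sum_k\mu_k\mathbf 1_{C_k}$ and $h=\sum_k\lambda_k\mathbf 1_{B_k}$ satisfy
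\[
g-h\ge\mathbf 1_A,\qquad\uP(A)=\sum_{k=0}^M(\mu_k-\lambda_k)(1-\gamma_k).
\]
As $B_M=\emptyset$ and $\gamma_M=1$, increasing $\lambda_M$ or $\mu_M$ preserves both properties. So we may assume that $\sum_k\lambda_k=\sum_k\mu_k=N$, a positive integer. Then $\uP(A)=\sum_k(\lambda_k-\mu_k)\gamma_k$.

Divide $[0,N)$ into consecutive intervals, closed on the left and open on the right, of lengths $\lambda_0,\dots,\lambda_M$. Let $i(t)$ be the index of the one containing $t$, and define $j(t)$ likewise from $\mu_0,\dots,\mu_M$. Because both chains of cuts decrease,
\[
z\in B_{i(t)}\iff t<h(z),\qquad z\in C_{j(t)}\iff t<g(z).
\]
Since $h\le g$, the pair $(i(t),j(t))$ is a window, and it covers $z$ exactly when $t\in[h(z),g(z))$. For $z\in A$ this is a subinterval of $[0,N)$ of length at least $1$. So for every $s\in[0,1)$, the windows at $s,s+1,\dots,s+N-1$ cover $A$. Integrating their total width over $s$ gives
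\[
\rho(A)\le\int_0^N\bigl(\gamma_{i(t)}-\gamma_{j(t)}\bigr)\,dt=\sum_k(\lambda_k-\mu_k)\gamma_k=\uP(A).
\]
The second assertion follows from $\lP(B_i\setminus C_j)=1-\uP(C_j\cup B_i^c)$.
\end{proof}

\end{document}
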